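\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fpbar}{\overline{\FF}_p}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\ocan}{\omega_{\mathrm{can}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
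\DeclareMathOperator{\ord}{ord}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Companion forms in parallel weight one]{Companion forms in parallel
weight one: a short proof in the ramified case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field and $p$ an odd prime, ramified arbitrarily in
$F$. We give a short proof of the main theorem of \cite{Kas17}: under a
Taylor--Wiles hypothesis, a modular representation $G_F\to\GL_2(\Fpbar)$ which is
unramified above $p$, with distinct Frobenius eigenvalues, comes from a mod $p$
Hilbert modular form of parallel weight one. Starting from the weight $p$ forms of
Gee and Kassaei, the proof is an induction on orders of poles along one divisor.
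It uses no level structure at $p$.
\end{abstract}

\maketitle

\section{Introduction}

In Edixhoven's version \cite{Ed92} of Serre's conjecture \cite{Ser87}, an odd
irreducible representation $G_\QQ\to\GL_2(\Fpbar)$ which is unramified at $p$
comes from a mod $p$ modular form of weight one and level prime to $p$. Such a
form need not lift to characteristic zero, so it has to be constructed in
characteristic $p$. For modular representations, the companion forms theorems of
Gross \cite{Gro90} and Coleman--Voloch \cite{CV92} provide this construction.

Gee and Kassaei \cite{GK13} proved an analogue for totally real fields in which
$p$ is unramified, and \cite{Kas17} extends their statement to all totally real
fields. The converse direction is the subject of \cite{ERX17,DW20,DDW24}. For
ramified $p$, Diamond and Sasaki \cite{DS25} have formulated a conjecture covering
all weights, and have proved cases of it in partial weight one over quadratic
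fields. We give a new proof of the theorem of \cite{Kas17}.

\begin{ithm}\label{thm:intro}
Let $F$ be a totally real field, $p$ an odd prime, and
$\rhobar\colon G_F\to\GL_2(\Fpbar)$ a modular representation. Assume that:
\begin{enumerate}
\item $\rhobar|_{G_{F(\zeta_p)}}$ is irreducible, and if $p\in\{3,5\}$ its
projective image is not conjugate to $\PSL_2(\FF_p)$;
\item at every prime $\gp\mid p$ the representation $\rhobar$ is unramified, and
$\rhobar(\Frob_\gp)$ has two distinct eigenvalues.
\end{enumerate}
Then $\rhobar\cong\rhobar_f$ for a mod $p$ Hilbert eigenform $f$ of parallel
weight $1$ and level prime to $p$.
\end{ithm}

The level is bounded in terms of the Artin conductor, as in \cite{Kas17}; see
Theorem \ref{thm:main}.

Our starting point is that of \cite{Kas17}. A modularity lifting result, quoted
from \cite{GK13}, gives eigenforms of weight $p$, and the problem is to show that
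a certain linear combination $g$ of them is divisible by the Hasse invariant $H$.
For unramified $p$, Gee and Kassaei observe that $(g/H)^p$ is, up to a Galois
conjugation, another such combination, and so has no poles. For ramified $p$ it is
no longer such a combination. The argument of \cite{Kas17} turns instead to a
stratification of the compactified Hilbert modular variety of Iwahori level (see
also Remark \ref{rem:compare}).

We keep the $p$-th power argument, and reach $(g/H)^p$ in several steps. Suppose
for illustration that $p\OF=\gp^e$ and that $g$ has coefficients in $\FF_p$. Let
$u_n$ be the $q$-expansion obtained from that of $g/H$ by multiplying all indices
by $\gp^n$. The weight one Hecke recurrence expresses $u_{n+2}$ in terms of
$u_{n+1}$, $u_n$ and derivatives of $u_n$. It follows that $u_0,\dots,u_{e+1}$ are
meromorphic forms of weight one, and that their orders of pole $P_n$ along a
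component of the divisor of $H$ satisfy
\[
P_{n+2}\le\max(P_n+2,\,P_{n+1})\quad(n\le e-2),\qquad
P_{e+1}\le\max(P_{e-1}+p+1,\,P_e).
\]
On the other hand $u_e=u_0^p$ and $u_{e+1}=u_1^p$, which gives $P_e=pP_0+e$ and
$P_{e+1}=pP_1+e$. Hence $m=\max(P_0,P_1-1)$ satisfies $pm\le m$, and $g/H$ has no
pole.

The whole calculation takes place over one discrete valuation ring. It needs no
Iwahori level, stratification or Pappas--Rapoport model, and no geometric
construction of Hecke or partial Frobenius operators at $p$.

The tools have the following origins. The combination $g$ and the use of $p$-th
powers are from \cite{GK13}. The shifts of a weight one form by squarefree
divisors of $p$ underlie the doubling method of \cite{DW20,DDW24}. The approach to
theta operators through the Gauss--Manin connection is due to Katz
\cite{Kat77,Kat78}, and Lemma \ref{lem:igusa} is a form of Igusa's argument that
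the Hasse invariant has simple zeros. Theta operators for ramified $p$, their
effect on poles, and their use in cutting out parts of a $q$-expansion are due to
Andreatta and Goren \cite{AG05}; see \cite{DDW24,Dia} for refinements. Proposition
\ref{prop:theta} is an estimate of their kind, which we prove directly. What is
new, as far as we know, is the induction of \S\ref{ssec:proof}.

\section{Modularity lifting in weight $p$}

\subsection{}\label{ssec:lifting}
Write $\FF=\Fpbar$, $p\OF=\prod_{\gp\mid p}\gp^{e_\gp}$ and
$\gr=\prod_{\gp\mid p}\gp$. All weights are parallel. The Fourier coefficients
$c(\gm,f)$ of a cusp form $f$ are indexed by the nonzero ideals of $\OF$, and are
normalized so that those of a normalized newform are its Hecke eigenvalues
\cite[\S2]{Shi78}. We set $c(\gm,f)=0$ if $\gm$ is a fractional ideal which is not
integral. An \emph{eigenform} is a nonzero eigenvector for the Hecke and diamond
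operators at the primes $\gl$ dividing neither $p$ nor the level. Its
$T_\gl$-eigenvalue is the trace of an arithmetic Frobenius element in the
associated Galois representation.

For $\rhobar$ as in Theorem \ref{thm:intro}, let
$\alpha_{1,\gp}\ne\alpha_{2,\gp}$ be the eigenvalues of $\rhobar(\Frob_\gp)$, and
put
\[
t_\gp=\alpha_{1,\gp}+\alpha_{2,\gp},\qquad
\Delta_\gp=\alpha_{1,\gp}\alpha_{2,\gp}\neq0 .
\]
We use the following result exactly as it is used in \cite{Kas17}. It is proved in
\S2 of \cite{GK13}, a section in which $p$ is allowed to ramify.\footnote{The
preprint version of \cite{GK13} also excludes projective image $\PGL_2(\FF_5)$
when $p=5$, only in order to know that $G=\rhobar(G_{F(\zeta_5)})$ is adequate.
Such a $G$ is in fact adequate. It has no quotient of order $5$. Its semisimple
elements span $M_2(\FF)$, since the preimage of $S_4$ is irreducible. Finally
$H^1(G,\mathrm{ad}^0)=0$, since for a Sylow $5$-subgroup $U$ the split torus of
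$\PGL_2(\FF_5)$ acts on the line $H^1(U,\mathrm{ad}^0)$ by the inverse square of
the root, which is nontrivial.}

\begin{thm}[{\cite[Theorem 2.1.1 and its proof]{GK13}}]\label{thm:GK}
Let $\rhobar$ be as in Theorem \ref{thm:intro}, and let $M$ be a positive integer
which is prime to $p$ and divisible by its Artin conductor. For every family
$\alpha=(\alpha_\gp)_{\gp\mid p}$ with
$\alpha_\gp\in\{\alpha_{1,\gp},\alpha_{2,\gp}\}$ there is a cuspidal eigenform
$f_\alpha$ in characteristic zero, of weight $p$ and level $\Gamma_1(M)$, which
has $\rhobar_{f_\alpha}\cong\rhobar$ and on which each $T_\gp$, $\gp\mid p$, acts
by a lift of $\alpha_\gp$.
\end{thm}

\begin{cor}\label{cor:c}
Let $N=M^2$. There is an $\FF$-valued function $c$ on fractional ideals, supported
on integral ideals, with $c(\OF)=1$ and the following properties.
\begin{enumerate}
\item For each $\gb\mid\gr$ there is a mod $p$ cuspidal eigenform $g_\gb$ of
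weight $p$ and level $\Gamma_1(N)$ with $\rhobar_{g_\gb}\cong\rhobar$ and
$c(\gm,g_\gb)=c(\gm\gb^{-1})$ for all $\gm$.
\item For each $\gp\mid p$ and each fractional ideal $\gm$,
\[
c(\gm)-t_\gp\,c(\gm\gp^{-1})+\Delta_\gp\,c(\gm\gp^{-2})=
\begin{cases}
c(\gm)&\text{if }\ord_\gp(\gm)=0,\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{cor}

\begin{proof}
Replace $f_\alpha$ by the associated normalized newform, and then remove its Euler
factors at the primes $\gl\mid M$, using \cite[Proposition 2.3]{Shi78}. This
multiplies the level by at most $\gl$ if $\gl$ divides the level of the newform,
and by $\gl^2$ otherwise, so the result has level $\Gamma_1(N)$. For $\gm$
integral and prime to $p$, and $n_\gp\ge0$, its reduction $\bar f_\alpha$
satisfies
\[
c\Big(\gm\prod_\gp\gp^{n_\gp},\bar f_\alpha\Big)
=c_0(\gm)\prod_\gp\alpha_\gp^{n_\gp},
\]
because $\Nm(\gp)^{p-1}=0$ in $\FF$. Here $c_0$ depends only on $\rhobar$ and $M$.
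Put
\[
r_\gp(n)=\frac{\alpha_{1,\gp}^{n+1}-\alpha_{2,\gp}^{n+1}}
{\alpha_{1,\gp}-\alpha_{2,\gp}}\quad(n\ge-1),\qquad
c\Big(\gm\prod_\gp\gp^{n_\gp}\Big)=c_0(\gm)\prod_\gp r_\gp(n_\gp).
\]
Then $r_\gp(-1)=0$, $r_\gp(0)=1$, and
$r_\gp(n)-t_\gp r_\gp(n-1)+\Delta_\gp r_\gp(n-2)=0$ for $n\ge1$, which gives (2).
As functions of $n\ge0$, both $r_\gp(n)$ and $r_\gp(n-1)$ are linear combinations
of $\alpha_{1,\gp}^n$ and $\alpha_{2,\gp}^n$. Expanding the product over $\gp$, we
obtain $g_\gb$ as a linear combination of the $\bar f_\alpha$. It is nonzero since
$c(\gb,g_\gb)=1$, and (1) follows.
\end{proof}

\section{Hilbert modular varieties and modular forms}

Sections \ref{ssec:HMV} and \ref{ssec:tate} list the standard facts that we need.
None of them restricts the ramification of $p$. Tensor products are over $\ZZ$.

\subsection{Hilbert modular varieties of level prime to $p$}\label{ssec:HMV}
Let $d=[F:\QQ]$, let $\gd$ be the different of $F$, and let $N>3$ be prime to $p$.
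Let $\gc$ run through representatives, prime to $p$, of the narrow class group.
Let $X_\gc/\FF$ be the Deligne--Pappas moduli scheme of $\gc$-polarized abelian
schemes of dimension $d$ with $\OF$-action and $\mu_N$-level structure. It is
normal and irreducible of dimension $d$, and is defined over $\FF_p$. Let
$\Omega\subset\HH$ be the sheaves of invariant differentials and of first de Rham
cohomology of the universal abelian scheme. The \emph{Rapoport locus}, where
$\Omega$ is invertible over $\OF\otimes\cO_{X_\gc}$, is smooth, and its complement
has codimension at least $2$. See \cite{Rap78,DP94} and the summary in
\cite[\S2]{DW20}.

A mod $p$ Hilbert modular form of weight $k$ and level $\Gamma_1(N)$ is a section
of $(\wedge^d\Omega)^k$ over $\coprod_\gc X_\gc$ which is invariant under the
action of totally positive units on polarizations. If $F=\QQ$, it must also be
holomorphic at the cusps.

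Fix $\gc$, and fix $\delta\in\gc\gd^{-1}$ generating $\gc\gd^{-1}/p\gc\gd^{-1}$
over $\OF$. We use $\delta$ to identify this module with $\OF/p\OF$. Over the
Rapoport locus, the Gauss--Manin connection $\nabla$ on $\HH$ commutes with $\OF$,
and the following hold.
\begin{itemize}
\item[(KS)] The sheaf $\HH$ is locally free of rank two over
$\OF\otimes\cO_{X_\gc}$, and $\Omega$ is locally a direct summand. The
polarization gives a perfect alternating pairing $\langle\ ,\ \rangle$ on $\HH$
with values in $\gc\gd^{-1}\otimes\cO_{X_\gc}=\OF\otimes\cO_{X_\gc}$. For a local
basis $\omega$ of $\Omega$, the Kodaira--Spencer map
$D\mapsto\langle\omega,\nabla_D\omega\rangle$ is an isomorphism from the tangent
sheaf to $\OF\otimes\cO_{X_\gc}$ \cite[\S1]{Rap78}, \cite[\S1.0]{Kat78}.
\item[(V)] Verschiebung induces a horizontal $\OF\otimes\cO_{X_\gc}$-linear map
$V\colon\HH\to\HH^{(p)}$ with image $\Omega^{(p)}$ \cite[\S5]{Oda69}. Here $(p)$
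denotes pullback by the absolute Frobenius, so sections of the form $\omega^{(p)}$
are horizontal.
\end{itemize}
The determinant of $V\colon\Omega\to\Omega^{(p)}$ is the Hasse invariant $H$, a
form of weight $p-1$ which does not vanish at the cusps. Multiplication by $H$ is
injective, and commutes with the Hecke and diamond operators away from $Np$.

\subsection{Tate objects and $q$-expansions}\label{ssec:tate}
We refer to \cite[\S\S1.1--1.2]{Kat78} and \cite[\S6]{AG05}. The Tate object
$(\mathbb{G}_m\otimes\gd^{-1})/q^{\gc^{-1}}$ is a point of $X_\gc$ with values in
a domain of formal series $\sum_{\xi\in\gc^{-1}}x_\xi q^\xi$, $x_\xi\in\FF$. This
domain contains all series with totally positive exponents. Let $L$ be its field
of fractions. By the $q$-expansion principle, the Tate object embeds the function
field $K$ of $X_\gc$ in $L$. Over $L$ there is a canonical $\OF\otimes L$-basis
$\ocan$ of $\Omega$. The Tate object and $\ocan$ are defined over $\FF_p$.

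For $y\in\OF$, let $\theta_y$ be the derivation of $L$ given on series by
\[
\theta_y\Big(\sum x_\xi q^\xi\Big)=\sum\Tr_{F/\QQ}(\delta y\xi)\,x_\xi q^\xi .
\]
Extend $y\mapsto\theta_y$ to $\OF\otimes L$ by $L$-linearity. With the appropriate
choice of sign for the pairing, we have
\begin{equation}\label{eq:tate}
\langle\ocan,\nabla_{\theta_y}\ocan\rangle=y,\qquad V\ocan=\ocan^{(p)} .
\end{equation}

Fix a $\ZZ$-basis $(o_i)$ of $\OF$, and write
$\det\omega=o_1\omega\wedge\dots\wedge o_d\omega$. The \emph{$q$-expansion} of a
rational section of $(\wedge^d\Omega)^k$ on $X_\gc$ is its quotient by
$(\det\ocan)^k$, an element of $L$. The $q$-expansion of $H$ is $1$. That of a
cusp form $f$ is $\sum_{\xi\gg0}c(\xi\gc,f)q^\xi$, where $\xi\gg0$ means that
$\xi$ is totally positive. A classical cusp form with $p$-integral coefficients
reduces to a mod $p$ form with the reduced coefficients.

\subsection{Poles along the Hasse divisor}\label{ssec:poles}
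Fix an irreducible component $Z$ of the divisor of $H$ on $X_\gc$. Its generic
point lies in the Rapoport locus. Let $R\subset K$ be the local ring at that
point, and $v$ its normalized valuation. Let $W\subset L$ be the $K$-line of
$q$-expansions of rational sections of $\wedge^d\Omega$. For $u\in W$, let $P(u)$
be minus the order of vanishing along $Z$ of the corresponding section, with
$P(0)=-\infty$. Thus $P(u+u')\le\max(P(u),P(u'))$.

Let $\BB_\gp$ be the set of ring homomorphisms $\OF\to\FF$ with kernel $\gp$, and
let $\BB=\bigsqcup_{\gp\mid p}\BB_\gp$. The Frobenius automorphism $\sigma$ of
$\FF$ permutes each $\BB_\gp$. Each $\beta\in\BB$ extends to an $L$-algebra map
$\OF\otimes L\to L$, which we write $z\mapsto z_\beta$. The norm from
$\OF\otimes L$ to $L$ is
$\Nm(z)=\prod_\gp\prod_{\beta\in\BB_\gp}z_\beta^{e_\gp}$.

Choose a basis $\omega$ of $\Omega$ over the semilocal ring $\OF\otimes R$, and
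write
\[
V\omega=h\,\omega^{(p)},\quad h\in\OF\otimes R;\qquad
\omega=a\,\ocan,\quad a\in(\OF\otimes L)^\times .
\]
Then $\Nm(h)$ is a local equation for $H$. Also $W=K\cdot\Nm(a)$, and
$P(x\Nm(a))=-v(x)$ for $x\in K$. Put $h_\gp=\prod_{\beta\in\BB_\gp}h_\beta$. The
second formula of \eqref{eq:tate} gives $a=h\,a^{(p)}$, where $a^{(p)}$ is
obtained by applying the $p$-th power map to the factor $L$. Hence
\begin{equation}\label{eq:a}
a_\beta=h_\beta\,a_{\sigma^{-1}\circ\beta}^{\,p},\qquad
\prod_{\beta\in\BB_\gp}a_\beta^{\,p-1}=h_\gp^{-1}.
\end{equation}

For $y\in\OF\otimes\FF$, put $D_y=\theta_{a^{-2}y}$. The first formula of
\eqref{eq:tate} gives $\langle\omega,\nabla_{D_y}\omega\rangle=y$. As $y$ lies in
$\OF\otimes R$, (KS) shows that $D_y(R)\subset R$.

Since $H$ vanishes on $Z$, we can fix $\beta_0\in\BB$ with $v(h_{\beta_0})>0$. Let
$\gp_0$ be its kernel and put $e=e_{\gp_0}$. Finally, let $\cG$ be the subgroup of
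$L^\times$ generated by $K^\times$ and the $a_\beta$. It contains $W-\{0\}$.

\begin{lem}\label{lem:igusa}
\begin{enumerate}
\item We have $v(h_{\beta_0})=1$, and $v(h_\beta)=0$ for $\beta\ne\beta_0$.
\item Let $u\in\cG$ and $y\in\OF\otimes\FF$. Then $D_y(u)/u$ lies in
$h_{\beta_0}^{-1}R$, and it lies in $R$ if $y_{\beta_0}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Complete $\omega$ to a basis $\omega,\eta$ of $\HH$ over $\OF\otimes R$ with
$\langle\omega,\eta\rangle=1$, and write $V\eta=b\,\omega^{(p)}$. By (V), $h$ and
$b$ generate the unit ideal, so $b_\beta\in R^\times$ whenever $v(h_\beta)>0$. We
have $\nabla_{D_y}\omega=z\omega+y\eta$ for some $z\in\OF\otimes R$. Apply $V$ to
this equation. Since $V$ and $\omega^{(p)}$ are horizontal, we obtain
\begin{equation}\label{eq:dh}
D_y(h_\beta)=z_\beta h_\beta+y_\beta b_\beta\qquad(\beta\in\BB).
\end{equation}
In particular $D_1(h_{\beta_0})$ is a unit, so $h_{\beta_0}$ is a uniformizer.

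Statement (2) is clear for $u\in R^\times$, and holds for $u=h_{\beta_0}$ by
\eqref{eq:dh}. As $u\mapsto D_y(u)/u$ is a homomorphism, it holds on $K^\times$.
By \eqref{eq:a} we have $D_y(a_\beta)/a_\beta=D_y(h_\beta)/h_\beta$, so it holds
on $\cG$.

Suppose that $v(h_\beta)>0$ for some $\beta\ne\beta_0$, and take $y$ with
$y_\beta=1$ and $y_{\beta_0}=0$. Then $D_y(h_\beta)$ is a unit by \eqref{eq:dh},
but lies in $h_\beta R$ by (2). This contradiction completes the proof of (1).
\end{proof}

By \eqref{eq:a} and part (1), $\Nm(a)^{p-1}=\Nm(h)^{-1}$ is an element of $K$ of
valuation $-e$. Therefore, for $u\in W$,
\begin{equation}\label{eq:power}
u^p\in W\qquad\text{and}\qquad P(u^p)=p\,P(u)+e .
\end{equation}

\begin{prop}\label{prop:theta}
Let $\gp\mid p$, let $0\le n<e_\gp$, and put $J=\gp^n\gc^{-1}$. Let $u\in W$ be a
series whose exponents are totally positive elements of $J$. Let $u^\flat$ be
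obtained from $u$ by deleting the terms with exponent in $\gp J$. Then
$u^\flat\in W$ and $P(u^\flat)\le P(u)+\kappa(\gp,n)$, where
\[
\kappa(\gp,n)=
\begin{cases}
0&\text{if }\gp\ne\gp_0,\\
2&\text{if }\gp=\gp_0\text{ and }n<e-1,\\
p+1&\text{if }\gp=\gp_0\text{ and }n=e-1.
\end{cases}
\]
\end{prop}

\begin{proof}
We first write $u^\flat$ as a derivative of $u$. The ring $\OF\otimes\FF$ is a
product of local rings indexed by $\BB$. The factor at $\beta\in\BB_\gp$ is
$\FF[\varpi]/(\varpi^{e_\gp})$, where $\varpi\in\OF$ is a uniformizer at $\gp$.
Let $y(\beta)$ have component $\varpi^{e_\gp-1-n}$ in this factor and $0$ in the
others. For $\xi\in J$, the element $y(\beta)\xi$ of $\gc^{-1}\otimes\FF$ is
killed by $\varpi$, so $\OF$ acts on it through $\beta$. It is zero exactly when
$\xi\in\gp J$. Put $\ell_\beta(\xi)=\Tr(\delta y(\beta)\xi)\in\FF$, so that
$\theta_{y(\beta)}$ multiplies $q^\xi$ by $\ell_\beta(\xi)$. Then
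\begin{equation}\label{eq:ell}
\Tr(\delta o\,y(\beta)\xi)=\ell_\beta(o\xi)=\beta(o)\ell_\beta(\xi)
\qquad(o\in\OF,\ \xi\in J).
\end{equation}
The pairing $(o,\xi)\mapsto\Tr(\delta o\xi)$ between $\OF$ and $\gc^{-1}$ is
perfect modulo $p$, so the kernel of $\ell_\beta$ on $J$ is exactly $\gp J$. Now
$J/\gp J$ is a line over $\OF/\gp$, and
$\prod_{\beta\in\BB_\gp}\beta(o)\in\FF_p^\times$ for $o\notin\gp$. Hence
$\prod_{\beta\in\BB_\gp}\ell_\beta^{\,p-1}$ has a constant value $C\ne0$ on
$J-\gp J$, and
\begin{equation}\label{eq:flat}
C\,u^\flat=\Big(\prod_{\beta\in\BB_\gp}\theta_{y(\beta)}^{\,p-1}\Big)u .
\end{equation}

Next we estimate one derivative. Let $w\in\cG$ be a series with exponents in $J$.
By \eqref{eq:ell}, the identity
$\theta_{zy(\beta)}(w)=z_\beta\,\theta_{y(\beta)}(w)$ holds for $z\in\OF$, and so
by linearity for all $z\in\OF\otimes L$. Take $z=a^{-2}$ and apply Lemma
\ref{lem:igusa}(2). This gives
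\[
\theta_{y(\beta)}(w)=a_\beta^2\,D_{y(\beta)}(w)=a_\beta^2\,x\,w
\qquad\text{with }x\in K,\ v(x)\ge-1 .
\]
Moreover $v(x)\ge0$ unless $y(\beta)_{\beta_0}\ne0$, that is, unless
$\beta=\beta_0$ and $n=e-1$.

The series $\theta_{y(\beta)}(w)$ again has exponents in $J$, and it is zero or
lies in $\cG$. So we may iterate, starting from $u$. By \eqref{eq:flat} and
\eqref{eq:a} we obtain $u^\flat=h_\gp^{-2}x'u$ with $x'\in K$, where
$v(x')\ge-(p-1)$ if $\gp=\gp_0$ and $n=e-1$, and $v(x')\ge0$ otherwise. By Lemma
\ref{lem:igusa}(1), $v(h_\gp)$ is $1$ if $\gp=\gp_0$ and $0$ if not. The
proposition follows.
\end{proof}

\section{The main theorem}

\subsection{The statement}
We prove Theorem \ref{thm:intro} in the following form.

\begin{thm}\label{thm:main}
Let $F$, $p$ and $\rhobar$ be as in Theorem \ref{thm:intro}, and let $\gn$ be the
Artin conductor of $\rhobar$. Let $M>3$ be an integer which is prime to $p$ and
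divisible by $\gn$, for example $M=4\Nm(\gn)$. Then $\rhobar\cong\rhobar_f$ for a
mod $p$ Hilbert eigenform $f$ of parallel weight $1$ and level $\Gamma_1(M^2)$.
\end{thm}

\subsection{The proof}\label{ssec:proof}
Take $N=M^2$, $c$ and the forms $g_\gb$ from Corollary \ref{cor:c}, and put
$f=g_{\OF}/H$. It is enough to show that $f$ has no pole along any component of
the divisor of $H$. Indeed, $f$ is then a modular form of weight one, because the
$X_\gc$ are normal and $H$ does not vanish at the cusps. It is nonzero and has the
same eigenvalues away from $Np$ as $g_{\OF}$, so $\rhobar_f\cong\rhobar$.

Fix $\gc$ and a component $Z\subset X_\gc$ of the divisor of $H$, and use the
notation of \S\ref{ssec:poles}. For an integral ideal $\ga$ and an integer
$j\ge0$, define
\[
u_{\ga,j}=\sum_{\xi\gg0}c(\xi\gc\ga^{-1})^{p^j}q^\xi\ \in L .
\]
Its exponents lie in $\ga\gc^{-1}$. The $q$-expansion of $f$ is $u_{\OF,0}$, so we
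must prove that $P(u_{\OF,0})\le0$. These series satisfy two identities:
\begin{align}
u_{\ga,j}^{\,p}&=u_{p\ga,\,j+1},\label{eq:frob}\\
\Delta_\gp^{p^j}\,u_{\ga\gp^2,\,j}
&=u_{\ga,j}^\flat-u_{\ga,j}+t_\gp^{p^j}\,u_{\ga\gp,\,j}.\label{eq:rec}
\end{align}
The first holds because we are in characteristic $p$. The second restates
Corollary \ref{cor:c}(2); in it, $\flat$ deletes the terms with exponent in
$\gp^{n+1}\gc^{-1}$, where $n=\ord_\gp(\ga)$.

For $\ga\mid p\gr$, put
\[
s(\ga)=
\begin{cases}
\ord_{\gp_0}(\ga)&\text{if }\ord_{\gp_0}(\ga)\le e,\\
e+p&\text{if }\ord_{\gp_0}(\ga)=e+1 .
\end{cases}
\]
This function is nondecreasing with respect to divisibility, and it satisfies
\begin{align}
s(\ga\gp^2)&=s(\ga)+\kappa(\gp,\ord_\gp(\ga))&&\text{if }\ga\gp^2\mid p\gr,
\label{eq:s1}\\
s(p\gb)&=p\,s(\gb)+e&&\text{if }\gb\mid\gr.\label{eq:s2}
\end{align}

Since $X_\gc$, the Tate object and $\ocan$ are defined over $\FF_p$, the
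automorphism $\sigma$ acts on modular forms, raising their coefficients to the
$p$-th power. Thus for $\gb\mid\gr$ the series $u_{\gb,j}$ is the $q$-expansion of
$\sigma^j(g_\gb)/H$. It therefore lies in $W$, and $P(u_{\gb,j})\le e$. So there
is a least integer $m\ge0$ such that
\begin{equation}\label{eq:m}
P(u_{\gb,j})\le m+s(\gb)\qquad\text{for all }\gb\mid\gr\text{ and all }j\ge0 .
\end{equation}

\begin{lem}\label{lem:induction}
For all $\ga\mid p\gr$ and all $j\ge0$, we have $u_{\ga,j}\in W$ and
$P(u_{\ga,j})\le m+s(\ga)$.
\end{lem}

\begin{proof}
We use induction on the norm of the ideal. The squarefree case is \eqref{eq:m}.
Any other divisor of $p\gr$ has the form $\ga\gp^2$ with $\ord_\gp(\ga)<e_\gp$,
and we may assume the lemma for $\ga$ and $\ga\gp$. By Proposition
\ref{prop:theta} and \eqref{eq:s1}, the series $u_{\ga,j}^\flat$ lies in $W$ and
satisfies $P(u_{\ga,j}^\flat)\le m+s(\ga\gp^2)$. The same bound holds for
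$u_{\ga,j}$ and $u_{\ga\gp,j}$, as $s$ is nondecreasing. Since $\Delta_\gp\ne0$,
the lemma for $\ga\gp^2$ follows from \eqref{eq:rec}.
\end{proof}

Now let $\gb\mid\gr$ and $j\ge0$. Applying \eqref{eq:power}, \eqref{eq:frob},
Lemma \ref{lem:induction} and \eqref{eq:s2} in turn, we find
\[
p\,P(u_{\gb,j})+e=P(u_{\gb,j}^{\,p})=P(u_{p\gb,\,j+1})
\le m+s(p\gb)=m+p\,s(\gb)+e .
\]
So \eqref{eq:m} holds with $\lfloor m/p\rfloor$ in place of $m$. By minimality,
$m=0$. Hence $P(u_{\OF,0})\le s(\OF)=0$, and Theorem \ref{thm:main} is
proved.\qed

\begin{rem}\label{rem:compare}
The proof above also avoids a step of \cite{Kas17} which we could not justify.
That paper uses, in its Corollary 3.2.2, that every point $A$ of the Rapoport
locus is the source of an isogeny $A\to A'$ in the stratum denoted there by
$Z_{\emptyset,\BB_{\gp_0}}$. As we read it, $A'$ must lie in the Rapoport locus
too. Suppose that $p$ is totally ramified, with $e\ge2$. The contravariant
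Dieudonn\'e module $\mathsf D$ of $A$ has a basis $x,y$ with
$V\mathsf D=\langle x,\varpi^ey\rangle$, and on that stratum the module of $A'$ is
$\mathsf D'=V\mathsf D+\varpi\mathsf D=\langle x,\varpi y\rangle$. If $A$ is not
ordinary, then $Vx\in V\mathsf D\cap\varpi\mathsf D\subset\varpi\mathsf D'$. Also
$V(\varpi y)\in\varpi V\mathsf D\subset\varpi\mathsf D'$. Thus
$V\mathsf D'\subset\varpi\mathsf D'$, and $A'$ lies outside the Rapoport locus
whenever $H$ vanishes at $A$.
\end{rem}

\end{document}
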